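# Second-order asymptotics and exponential decay for micropolar flows with finite-energy data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a two-term large-time expansion of the velocity and the microrotation of a micropolar flow in two or three dimensions. It holds for all $L^2$ data and every spin viscosity $\gamma\ge0$. It removes the extra hypotheses from the decay theorem of Brandolese, Busuioc, Iftimie and Perusato, improves their rate for the microrotation when $\gamma=0$, and gives the nonlinear profile that they left open. In two dimensions we prove that the resulting rates are sharp, and we characterize the initial velocities for which some initial microrotation produces exponential decay.

## 1. Introduction

### 1.1 Setting

Let $n\in\{2,3\}$, $\mu,\chi>0$ and $\gamma,\kappa\ge0$. The micropolar system in $\mathbb R^n$ is

$$
\begin{aligned}
\partial_tu+u\cdot\nabla u+\nabla p&=(\mu+\chi)\Delta u+2\chi\operatorname{curl}h,\qquad \operatorname{div}u=0,\\
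\partial_th+u\cdot\nabla h&=\gamma\Delta h+\kappa\nabla\operatorname{div}h+2\chi\operatorname{curl}u-4\chi h .
\end{aligned}\tag{1.1}
$$

For $n=2$ we identify $u$ with $(u_1,u_2,0)$ and the scalar $h$ with $(0,0,h)$. Then $\kappa$ drops out and $\operatorname{curl}h=-\nabla^\perp h$, where $x^\perp=(-x_2,x_1)$.

Write $\|\cdot\|$ for the $L^2$ norm, $\mathbb P$ for the Leray projector, $z=(u,h)$ and $\mathcal H=L^2_\sigma\times L^2$. Set

$$
E=\|z\|^2,\qquad D=\mu\|\nabla u\|^2+\gamma\|\nabla h\|^2+\kappa\|\operatorname{div}h\|^2+\chi\|\operatorname{curl}u-2h\|^2 .
$$

A *finite energy solution* is a bounded, weakly continuous $z:[0,\infty)\to\mathcal H$ with $\nabla u,\sqrt\gamma\,\nabla h\in L^2_{t,x}$ that solves (1.1) in distributions. It is a *Leray solution* if

$$
E(t)+2\int_s^tD\le E(s)\qquad\text{for all }t\ge s \tag{1.2}
$$

holds for $s=0$ and for almost every $s>0$. Such times $s$ are called *good*.

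We use the following result of [1, Proposition 2.5 and Theorem 2.6]. For $n=2$ and $\gamma\ge0$, finite energy solutions exist for all data in $\mathcal H$, and each satisfies (1.2) with equality for all $s\le t$.

For $n=3$ and $\gamma>0$, the existence of Leray solutions is classical. For $n=3$ and $\gamma=0$ we also admit *limit solutions*. These are finite energy solutions that are, at every time, weak limits of Leray solutions with the same datum and spin viscosities $\gamma_j\downarrow0$. They exist by the usual compactness argument, as in [1, Theorem 2.6].

Below, *solution* means Leray solution or limit solution. In dimension two this covers every finite energy solution.

Let $z_L=(u_L,h_L)$ solve the linear part of (1.1) with datum $z_0=(u_0,h_0)$. Put

$$
U(t)=e^{\mu t\Delta}u_0,\qquad w(t)=e^{\mu t\Delta}\big(u_0+\tfrac12\operatorname{curl}h_0\big),\qquad
\zeta_\Gamma(t)=\begin{cases}t^{-2\Gamma},&0\le\Gamma<1,\\ t^{-2}\log^2t,&\Gamma=1,\\ t^{-2},&\Gamma>1.\end{cases}
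$$

Unless stated otherwise, asymptotic notation refers to $t\to\infty$.

### 1.2 Previously known results

The best two-dimensional result I know is the following. It improves earlier work of Guo–Jia–Dong and Niu–Shang, which is discussed in [1].

**Theorem (Brandolese–Busuioc–Iftimie–Perusato [1, Theorem 1.2]).** *Let $n=2$, $0\le\Gamma\le2$ and $\|w\|^2=O(t^{-\Gamma})$.*

1. *Then $\|u\|^2+t\|h\|^2=O(t^{-\Gamma})$.*
2. *If $\Gamma>0$ and $\gamma>0$, then $\|u-u_L\|^2+t\|h-h_L\|^2=O(\zeta_\Gamma)$.*
3. *If $\Gamma>0$, $\gamma=0$ and $\int(1+|\xi|)|\hat z_0|\,d\xi<\infty$, then $\|u-u_L\|^2+\|h-h_L\|^2=O(\zeta_\Gamma)$.*

The bound for $h-h_L$ in item 3 is no better than the bound for $h$ in item 1. The paper [1] leaves open the derivation of a nonlinear profile. It also gives examples in which a suitable $h_0$ accelerates the decay to $\|u\|^2=O(t^{-2})$.

For $n=3$ and $\gamma>0$, decay rates and the alignment $h\approx\frac12\operatorname{curl}u$ are proved in [2, 3]. A three-dimensional sequel is announced in [1]. I have not seen it, and some three-dimensional statements below may overlap with it.

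For Navier–Stokes, the rates $\zeta_\Gamma$ are due to Wiegner [4] and the converse decay theorem to Skalák [5]. The nonlinear profile for localized data is due to Carpio and Fujigaki–Miyakawa [6], and the criterion for faster decay to Miyakawa–Schonbek [7]. Brandolese–Pageard–Perusato [8] treat non-algebraic rates in dimension two, under a Cesàro condition on a majorant of the heat flow.

### 1.3 New results

Define

$$
m(t)=\|z_0\|^2+\int_0^t\|U(s)\|^2ds,\qquad \Theta(t)=t^{-\frac{n+2}4}\,m(t).
$$

We have $m(t)=o(t)$, and $m$ is bounded exactly when $u_0\in\dot H^{-1}$. With $G_t$ the heat kernel, define

$$
\Phi(t)=\begin{cases}\displaystyle-\int_0^te^{\mu(t-s)\Delta}\,\mathbb P\operatorname{div}(U\otimes U)(s)\,ds,& u_0\notin\dot H^{-1},\\[3mm]
\displaystyle-\mathbb P\operatorname{div}(G_{\mu t}A),\quad A=\int_0^\infty\!\!\int u\otimes u\,dx\,ds,& u_0\in\dot H^{-1}.\end{cases}
$$

The integral defining $A$ converges by Proposition 4.

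**Theorem A.** *Let $n\in\{2,3\}$ and $\gamma\ge0$. Let $z$ be any solution with datum $0\ne z_0\in\mathcal H$.*

*(a) For $t\ge1$, with $C$ depending only on the coefficients and on $\|z_0\|$,*
$$\|u-u_L\|+t^{1/2}\|h-h_L\|\le C\,\Theta(t).$$

*(b) We have $\|\Phi\|+t^{1/2}\|\nabla\Phi\|=O(\Theta)$ and*
$$\|u-w-\Phi\|+t^{1/2}\big\|h-\tfrac12\operatorname{curl}(w+\Phi)\big\|=o(\Theta).$$
*The same holds with $(u_L,h_L)$ in place of $(w,\frac12\operatorname{curl}w)$.*

*(c) For every $k$, $\|\hat z(t)\|_{L^2(|\xi|>1)}=O(t^{-k})$.*

No decay rate, localization or regularity of the datum is assumed.

**Corollary B.** *Let $0\le\Gamma\le\frac{n+2}2$. Then $\|u\|^2=O(t^{-\Gamma})$ if and only if $\|w\|^2=O(t^{-\Gamma})$. In that case $\|h\|^2=O(t^{-\Gamma-1})$ and*
$$\|u-u_L\|^2+t\|h-h_L\|^2=O\big(t^{-\frac{n-2}2}\zeta_\Gamma\big).$$

This contains the theorem of [1]. For $\gamma=0$ it removes the hypothesis on $\hat z_0$ and gains a factor $t^{-1}$ in $\|h-h_L\|^2$.

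**Theorem C.** *Let $n=2$ and $\gamma\ge0$.*

*(a) For each $0<\Gamma\le2$ there is a datum with $\|w\|^2\asymp t^{-\Gamma}$ for which every solution satisfies*
$$\|u-u_L\|^2\asymp t\|h-h_L\|^2\asymp\zeta_\Gamma .$$

*(b) Suppose $z_0\in\mathcal H$, $(1+|x|)u_0\in L^1$ and $h_0\in L^1$. Let $\Lambda=\int(x^\perp\cdot u_0+h_0)\,dx$ be the total angular momentum, and set $\Sigma=\Lambda^2+\frac12(A_{11}-A_{22})^2+2A_{12}^2$. Then*
$$\lim t^2\|u\|^2=\frac{\Sigma}{64\pi\mu^2},\qquad \lim t^3\|h\|^2=\frac{\Sigma}{256\pi\mu^3}.$$

**Theorem D.** *Let $n=2$, $\gamma\ge0$ and $u_0\in L^2_\sigma$.*

*(a) If $u_0\notin\dot H^{-1}$, then $\int_0^\infty\|u\|^2dt=\infty$ for every $h_0\in L^2$ and every solution.*

*(b) If $u_0\in\dot H^{-1}$, then for every $h_0\in L^2$ and $\delta>0$ there are a smooth $g$ with $\|g\|\le\delta$, a number $\lambda>0$, and a solution with datum $(u_0,h_0+g)$ such that $E(t)=O(e^{-\lambda t})$.*

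Thus any $u_0\in L^2_\sigma\cap\dot H^{-1}$, however large, can be made to decay exponentially by an arbitrarily small initial microrotation. For $\gamma=0$, part (b) asserts that one such solution exists; no uniqueness is claimed.

**Method.** Theorem A uses only the energy inequality and Duhamel's formula. Lemma 2 is a variant of Schonbek's Fourier splitting [9] in which the radius depends on the solution. Lemma 3 replaces the parabolic smoothing that is missing when $\gamma=0$. It uses a frequency decomposition of the energy flux, in the spirit of [10]. Theorem D combines a Lyapunov–Perron formula with a cone condition and a degree argument. Related ideas for Navier–Stokes appear in [11, 12], and [13] accelerates decay by an external force.

## 2. The linear system

Let $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$ and $r=|\xi|$. Let $P_\rho$ be the Fourier multiplier $1_{r\le\rho}$, and $Q_\rho=I-P_\rho$. In Sections 2 and 3, constants depend only on $\mu$, $\chi$, their displayed indices, and upper bounds for $\gamma$, $\kappa$ and $\|z_0\|$.

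Put $J=i\xi\times$ and $V=\gamma r^2+\kappa\,\xi\otimes\xi\ge0$. The matrix $J$ is Hermitian, $J\xi=0$, and $J^2a=r^2a$ when $\xi\cdot a=0$. For $Z=(a,b)=(\hat u_L,\hat h_L)$, the linear system $Z'+B(\xi)Z=0$ reads

$$a'=-(\mu+\chi)r^2a+2\chi Jb,\qquad b'=2\chi Ja-4\chi b-Vb .$$

The matrix $B$ is Hermitian. On $\{\xi\cdot a=0\}$ we have, for some $d=d(\mu,\chi)>0$,

$$\langle BZ,Z\rangle=\mu r^2|a|^2+\chi|Ja-2b|^2+\langle Vb,b\rangle\ge d\min(r^2,1)|Z|^2.\tag{2.1}$$

Hence $|e^{-tB}|\le e^{-d\min(r^2,1)t}$ on this subspace. Also $D=(2\pi)^{-n}\int\langle B\hat z,\hat z\rangle\,d\xi$.

The combinations $a+\frac12Jb$ and $b-\frac12Ja$ used below come from [1] and [3].

**Lemma 1.** *Let $r\le1$, $q=|a_0|+r|b_0|$ and $c=\frac12\min(d,\mu,\chi)$. Then*

$$|b|\le Crq\,e^{-cr^2t}+e^{-4\chi t}|b_0|,\tag{2.2}$$

$$|b-\tfrac12Ja|\le C\big(r^3q\,e^{-cr^2t}+e^{-ct}|Z_0|\big),\tag{2.3}$$

$$|a-e^{-\mu r^2t}(a_0+\tfrac12Jb_0)|\le C\big(r^2q\,e^{-cr^2t}+re^{-ct}|Z_0|\big).\tag{2.4}$$

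*Proof.* The vector $Y=Z-(0,e^{-4\chi t}b_0)$ satisfies $Y(0)=(a_0,0)$ and $|Y'+BY|\le Cre^{-4\chi t}|b_0|$. Therefore $|a|\le|Y|\le Cqe^{-cr^2t}$. The equation for $b$ then gives (2.2).

The vectors $f=b-\frac12Ja$ and $v=a+\frac12Jb$ satisfy

$$f'+(4\chi+\chi J^2)f=\tfrac\mu2r^2Ja-Vb,\qquad v'+\mu r^2v=\tfrac{\mu-\gamma}2r^2Jb .$$

Since $J^2\ge0$, the first equation gives (2.3). The second, with (2.2), gives $|v-e^{-\mu r^2t}v_0|\le Cr^2qe^{-cr^2t}$. Now (2.4) follows from $a=v-\frac12Jb$ and (2.2). ∎

We record three consequences. First, for $r\le1$,

$$|a-e^{-\mu r^2t}a_0|\le Cre^{-cr^2t}|Z_0|.\tag{2.5}$$

Second, square and integrate (2.2) and (2.5). Frequencies $r>1$ decay exponentially, so

$$\int_0^\infty\|z_L-(U,0)\|^2dt\le C\|z_0\|^2.\tag{2.6}$$

Third, (2.3), (2.4) and $\|U(\tau)\|^2\le m(\tau)/\tau$ give, for $t\ge1$,

$$\|u_L-w\|+t^{1/2}\|h_L-\tfrac12\operatorname{curl}w\|\le \frac Ct\Big\|U\Big(\frac{ct}{2\mu}\Big)\Big\|+\frac{C\|z_0\|}{t^{3/2}}\le \frac{C\,m(t)^{1/2}}{t^{3/2}}.\tag{2.7}$$

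The right side is $o(\Theta)$, because $\frac{n+2}4<\frac32$.

## 3. Consequences of the energy inequality

Put $M(t)=\int_0^tE$ and $\tilde z=(\tilde u,\tilde h)=z-z_L$. Let $N=-(\mathbb P(u\cdot\nabla u),\,u\cdot\nabla h)$, understood in divergence form. Every finite energy solution satisfies

$$\hat{\tilde z}(\xi,t)=\int_0^te^{-(t-s)B}\hat N(\xi,s)\,ds,\qquad |\hat N|\le r\,|\widehat{u\otimes z}|\le rE .\tag{3.1}$$

In particular, $|\hat{\tilde z}|\le rM(t)$.

**Lemma 2.** *Let $z:[0,\infty)\to\mathcal H$ be any weakly continuous function that satisfies (1.2) and $|\hat z-\hat z_L|\le rM(t)$. Then*
$$M(t)+(1+t)E(t)\le Cm(t).$$

*Proof.* By (1.2), $tE(t)\le M(t)$ and $E(t)\le\|z_0\|^2$, so it suffices to bound $M$. For $0<\rho\le1$, splitting at frequency $\rho$ and using (2.1) gives

$$E\le2\|z_L\|^2+C_0\rho^4M^2+\frac{D}{d\rho^2}.$$

At a time $t>0$ with $E(t)>0$, choose $\rho^2=\min\{1,\ M^{-1}\sqrt{E/(2C_0)}\}$. The middle term is then at most $E/2$. Hence, almost everywhere,

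$$M'=E\le4\|z_L\|^2+CD+C\frac{D}{\sqrt E}\,M,$$

where $D/\sqrt E$ is set to $0$ when $E=0$.

The function $\Psi(s)=2\int_s^\infty D$ satisfies $\Psi\le E$ almost everywhere, by (1.2). So for $\epsilon>0$,

$$\int_0^\infty\frac{D}{\sqrt{E+\epsilon}}\le\int_0^\infty\frac{-\Psi'}{2\sqrt{\Psi+\epsilon}}\le\sqrt{\|z_0\|^2+\epsilon}.$$

Thus $\int_0^\infty D/\sqrt E\le\|z_0\|$. Gronwall's lemma gives

$$M(t)\le e^{C\|z_0\|}\Big(4\int_0^t\|z_L\|^2+C\|z_0\|^2\Big),$$

and (2.6) finishes the proof. ∎

**Lemma 3.** *Let $z$ be a Leray solution and $F_\rho=\|Q_\rho z\|^2$. For every $k\ge0$, every $0<\rho\le1$, every good $s$ and all $t\ge s$,*
$$F_\rho(t)\le C_k\big(1+\rho^2(t-s)\big)^{-k}E(s).$$

*Proof.* **Step 1: the flux.** By (3.1), $P_\rho z$ is Lipschitz in time with values in $L^2$. Pair its equation with $P_\rho z$. The nonlinear term is

$$\langle z,u\cdot\nabla P_\rho z\rangle=\langle Q_\rho z,u\cdot\nabla P_\rho z\rangle .$$

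These pairings are legitimate because $\widehat{\nabla P_\rho z}\in L^1$. They are equal because $\operatorname{div}u=0$ and $|P_\rho z|^2\in H^1$. Now write

$$u\cdot\nabla P_\rho z=Q_{\rho/2}u\cdot\nabla P_\rho z+P_{\rho/2}u\cdot\nabla P_\rho Q_{\rho/2}z+P_{\rho/2}u\cdot\nabla P_{\rho/2}z .$$

The last term has spectrum in $\{r\le\rho\}$, so it is orthogonal to $Q_\rho z$. Each of the other two has $L^2$ norm at most $C\rho F_{\rho/2}^{1/2}\int_{r\le\rho}|\hat z|$.

Subtract the energy identity for $P_\rho z$ from (1.2). Using (2.1) and $F_\rho\le F_{\rho/2}$, we get, for good $\tau$ and $t\ge\tau$,

$$F_\rho(t)+2d\rho^2\int_\tau^tF_\rho\le F_\rho(\tau)+\int_\tau^t\beta_\rho F_{\rho/2},\qquad \beta_\rho=C\rho\int_{r\le\rho}|\hat z|\,d\xi .\tag{3.2}$$

By the Cauchy–Schwarz and Young inequalities, for every $\epsilon>0$,

$$\beta_\rho\le C\rho\Big(\int_{r\le\rho}\frac{d\xi}r\Big)^{1/2}\Big(\int_{r\le1}r|\hat z|^2\Big)^{1/2}\le C\rho^{3/2}(ED)^{1/4}\le\epsilon\rho^2+C_\epsilon D .$$

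**Step 2: integration in time.** Let $\alpha=2d\rho^2$, and let $y$ solve $y'+\alpha y=\beta_\rho F_{\rho/2}$ with $y(s)=F_\rho(s)$. Fix $t$, and set

$$Y=F_\rho-y,\qquad \psi(\tau)=Y(t)+\alpha\int_\tau^tY .$$

By (3.2), $\psi\le Y$ at good times in $[s,t]$. Hence $\psi(s)\le0$ and $\psi'=-\alpha Y\le-\alpha\psi$ almost everywhere. It follows that $Y(t)=\psi(t)\le0$. Therefore

$$F_\rho(t)\le e^{-2d\rho^2(t-s)}E(s)+\int_s^te^{-2d\rho^2(t-\tau)}\big(\epsilon\rho^2+C_\epsilon D(\tau)\big)F_{\rho/2}(\tau)\,d\tau .\tag{3.3}$$

**Step 3: all radii at once.** The function

$$X(t)=\sup\big\{(1+\rho^2(\tau-s))^kF_\rho(\tau):\ 0<\rho\le1,\ s\le\tau\le t\big\}$$

is finite and nondecreasing. For $s\le\tau\le t$,

$$1+\rho^2(t-s)\le4\big(1+\rho^2(t-\tau)\big)\big(1+(\rho/2)^2(\tau-s)\big).$$

The function $(1+x)^ke^{-2dx}$ is bounded and integrable on $(0,\infty)$. So (3.3) gives

$$X(t)\le C_k\Big(E(s)+\epsilon X(t)+C_\epsilon\int_s^tDX\Big),$$

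with $C_k$ independent of $\epsilon$. Take $\epsilon=1/(2C_k)$ and apply Gronwall's lemma, using $2\int_0^\infty D\le\|z_0\|^2$. ∎

**Proposition 4.** *Every solution satisfies, for all $k\ge0$ and $t\ge0$,*

$$M(t)\le Cm(t),\qquad\|Q_1z(t)\|\le C_k(1+t)^{-k},\tag{3.4}$$

*and, for almost every $\xi$ with $r\le1$,*

$$|\hat{\tilde z}|+(1+t)\,\big|\hat{\tilde h}-\tfrac12J\hat{\tilde u}\big|\le C_k\,\frac{r\,m(t)}{(1+r^2t)^{k}}.\tag{3.5}$$

*Proof.* First let $z$ be a Leray solution. Lemmas 2 and 3 give (3.4).

The Fourier transform of $P_{r/3}u\otimes P_{r/3}z$ vanishes at $\xi$. For almost every $s$ the time $s/2$ is good, so Lemma 3 gives

$$|\hat N(\xi,s)|\le2rE(s)^{1/2}F_{r/3}(s)^{1/2}\le C_k\,r(1+r^2s)^{-k}E(s/2).$$

We will use $1+r^2t\le(1+r^2s)(1+r^2(t-s))$. Since $\int_0^tE(s/2)\,ds\le Cm(t)$,

$$\int_0^te^{-cr^2(t-s)}|\hat N|\,ds\le C_k\,r(1+r^2t)^{-k}m(t).\tag{3.6}$$

Since $E(s/2)\le Cm(t)/(1+s)$ for $s\le t$,

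$$\int_0^te^{-c(t-s)}|\hat N|\,ds\le C_k\,r(1+r^2t)^{-k}\frac{m(t)}{1+t}.\tag{3.7}$$

By (3.1), the integral (3.6) bounds $|\hat{\tilde z}|$. By (2.3), $|\hat{\tilde h}-\frac12J\hat{\tilde u}|$ is at most $Cr^3$ times the integral (3.6) plus $C$ times the integral (3.7). As $r^2(1+t)\le1+r^2t$ and $k$ is arbitrary, (3.5) follows.

For a limit solution, the constants are uniform in $\gamma_j$. The linear solutions converge in $L^2$ at each time, by dominated convergence. At a fixed time, (3.5) and the second bound in (3.4) define closed convex subsets of $L^2$, so they pass to weak limits. The bound on $M$ follows from Fatou's lemma. ∎

## 4. Proofs of Theorem A, Corollary B and Theorem D(a)

**Parts (a) and (c) of Theorem A.** Part (c) is in (3.4). Since $Q_1z_L$ decays exponentially, frequencies $r>1$ are negligible throughout. For $j=0,1$ and $k$ large,

$$\|r^{1+j}(1+r^2t)^{-k}\|_{L^2(\mathbb R^n)}=Ct^{-\frac{n+2}4-\frac j2}.$$

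Thus (3.5) gives

$$\|P_1\tilde u\|+t^{1/2}\|\nabla P_1\tilde u\|+t\,\|P_1(\tilde h-\tfrac12\operatorname{curl}\tilde u)\|\le C\Theta,\tag{4.1}$$

which proves (a).

**An integrated comparison.** Suppose $u_0\notin\dot H^{-1}$, so that $m(t)\to\infty$. By (a), (2.6) and Hardy's inequality,

$$\int_0^t\|u-U\|^2\le C+C\int_1^t\frac{m(s)^2}{s^2}\,ds\le C+C\int_0^t\|U\|^4=o(m(t)),\tag{4.2}$$

where the last step uses $\|U(s)\|\to0$. Hence $\int_0^t\|u\|^2\sim m(t)$. This proves Theorem D(a).

**Part (b) of Theorem A.** For large $t$,

$$|\hat\Phi(\xi,t)|\le Cre^{-\mu r^2t/4}m(t).\tag{4.3}$$

This is immediate if $u_0\in\dot H^{-1}$. Otherwise it follows from

$$|\widehat{U\otimes U}(\xi,s)|\le e^{-\mu r^2s/4}\|U(s/2)\|^2,$$

which holds because $|\eta|^2+|\xi-\eta|^2\ge r^2/2$. The stated bounds on $\Phi$ follow from (4.3).

Let $\mathcal R=\hat{\tilde u}-\hat\Phi$. We claim that for every fixed $K$,

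$$\operatorname*{ess\,sup}_{r\le K/\sqrt t}\ \frac{|\mathcal R(\xi,t)|}{r\,m(t)}\longrightarrow0.\tag{4.4}$$

By (3.1), (2.5) and (3.4), for $r\le1$,

$$\hat{\tilde u}=-i\,\mathbb P(\xi)\int_0^te^{-\mu r^2(t-s)}\,\widehat{u\otimes u}(\xi,s)\,\xi\,ds+O\big(r^2m(t)\big).$$

If $u_0\notin\dot H^{-1}$, then (4.2) and Cauchy–Schwarz give $\int_0^t\|u\otimes u-U\otimes U\|_{L^1}=o(m)$. This proves (4.4) in that case.

If $u_0\in\dot H^{-1}$, then $u\in L^2_{t,x}$, and

$$\Big|\int_0^te^{-\mu r^2(t-s)}\widehat{u\otimes u}\,ds-e^{-\mu r^2t}A\Big|\le\int_0^\infty\!\!\int\min\{2,\ \mu r^2s+r|x|\}\,|u|^2dx\,ds+\int_t^\infty\|u\|^2 .$$

The right side tends to $0$ uniformly for $r\le K/\sqrt t$, by dominated convergence. So (4.4) holds in both cases.

Now estimate $\|r^j\mathcal R\|_{L^2(r\le1)}$ for $j=0,1$. By (4.4), the region $r\le K/\sqrt t$ contributes $o(t^{-j/2}\Theta)$. By (3.5) and (4.3), the remaining region contributes at most $CK^{-1}t^{-j/2}\Theta$. Letting $t\to\infty$ and then $K\to\infty$ gives

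$$\|r^j\mathcal R\|_{L^2(r\le1)}=o(t^{-j/2}\Theta).$$

Together with (4.1), this yields

$$\|\tilde u-\Phi\|+t^{1/2}\|\tilde h-\tfrac12\operatorname{curl}\Phi\|=o(\Theta).$$

Finally, (2.7) allows us to replace $z_L$ by $(w,\frac12\operatorname{curl}w)$. ∎

**Corollary B.** We have $\int_0^\infty\|w-U\|^2\le C\|h_0\|^2$. With (4.2), this shows that

$$m(t)\asymp1+\int_0^t\|w\|^2\asymp1+\int_0^t\|u\|^2 .$$

Either decay hypothesis therefore gives $\Theta^2=O(t^{-(n-2)/2}\zeta_\Gamma)$, and this is $O(t^{-\Gamma})$. All assertions now follow from Theorem A and the bound $\|\nabla w(t)\|\le Ct^{-1/2}\|w(t/2)\|$. ∎

## 5. Proof of Theorem C

From now on $n=2$ and $\xi=r(\cos\vartheta,\sin\vartheta)$. In the orthonormal scalar coordinates $(\mathsf a,\mathsf b)=(r^{-1}\widehat{\operatorname{curl}u},\ \hat h)$,

$$B=\begin{pmatrix}(\mu+\chi)r^2&-2\chi r\\-2\chi r&4\chi+\gamma r^2\end{pmatrix}.\tag{5.1}$$

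If $u_0\in\dot H^{-1}$, then

$$\hat\Phi=-\tfrac i2\,\xi^\perp e^{-\mu r^2t}\big((A_{22}-A_{11})\sin2\vartheta+2A_{12}\cos2\vartheta\big).\tag{5.2}$$

**Part (b).** Here $\hat u_0$ is $C^1$ and $\xi\cdot\hat u_0=0$. So $\hat u_0(0)=0$ and $\nabla\hat u_0(0)$ is antisymmetric. It follows that $u_0\in\dot H^{-1}$ and, as $r\to0$,

$$\hat u_0-\tfrac i2\xi^\perp\hat h_0=-\tfrac i2\Lambda\xi^\perp+o(r).$$

The angular mean of $\big(\Lambda+(A_{22}-A_{11})\sin2\vartheta+2A_{12}\cos2\vartheta\big)^2$ is $\Sigma$. Hence, for $j=0,1$,

$$\|\nabla^j(w+\Phi)\|^2=\frac{\Sigma+o(1)}{8\pi}\int_0^\infty r^{3+2j}e^{-2\mu r^2t}dr=\frac{\Sigma+o(1)}{64\pi(\mu t)^{2+j}}.$$

Theorem A(b) gives both limits.

**Part (a).** For $\Gamma>0$ and $0<\epsilon\le1$, take

$$\hat u_0=\epsilon\,\xi_1\,\xi^\perp r^{\Gamma-3}\,1_{r\le1},\qquad h_0=0.\tag{5.3}$$

Then $w=U$, $\|U\|^2\asymp t^{-\Gamma}$ and $\Theta^2\asymp\zeta_\Gamma$. Also $u_0\in\dot H^{-1}$ exactly when $\Gamma>1$. If $v$ is obtained from $u_0$ by a bounded real radial multiplier, angular integration gives

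$$\int v\otimes v\,dx=\|v\|^2S,\qquad S=\operatorname{diag}(\tfrac14,\tfrac34).$$

This applies to $U(t)$ and, by (5.1), to $u_L(t)$. By Theorem A, it suffices to show that $\|\Phi\|$ and $t^{1/2}\|\nabla\Phi\|$ are both $\gtrsim\Theta$.

*Case $\Gamma\le1$.* Normalize the functions $\eta\mapsto\hat U(\eta/\sqrt{1+s},s)$ in $L^2$. They are positive multiples of

$$\eta_1\eta^\perp|\eta|^{\Gamma-3}e^{-\mu|\eta|^2s/(1+s)}\,1_{|\eta|^2\le1+s}.$$

They depend continuously on $s\in[0,\infty]$, so they form a compact subset of $L^2$. Translations are uniformly continuous on a compact set. Hence there is a function $\omega(\delta)$, tending to $0$ with $\delta$, such that

$$\big|\widehat{U\otimes U}(\xi,s)-\|U(s)\|^2S\big|\le\omega(\delta)\|U(s)\|^2\qquad\text{whenever } r\sqrt{1+s}\le\delta .$$

Since $|\mathbb P(\xi)S\xi|=\frac r4|\sin2\vartheta|$, we obtain, for $r\sqrt{1+t}\le\delta$,

$$|\hat\Phi(\xi,t)|\ge r\Big(\tfrac14|\sin2\vartheta|-\omega(\delta)-\mu\delta^2\Big)\int_0^t\|U\|^2 .$$

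Fix $\delta$ small and integrate over the sectors $|\sin2\vartheta|\ge\frac12$. This gives both lower bounds.

*Case $\Gamma>1$.* By (5.2), it suffices to show that $A_{11}\ne A_{22}$ for small $\epsilon$. We have $m(\infty)\le C\epsilon^2$, so (3.5) gives $\int_0^\infty\|P_1\tilde z\|^2\le C\epsilon^4$. Also $Q_1z_L=0$, and (3.2) with $\beta_1\le C\epsilon$ gives

$$\int_0^\infty\|Q_1z\|^2\le C\epsilon M(\infty)\le C\epsilon^3 .$$

Therefore, as $\epsilon\to0$,

$$A=S\int_0^\infty\|u_L\|^2dt+O(\epsilon^{5/2}).\tag{5.4}$$

The integral is a fixed positive multiple of $\epsilon^2$, so $A_{11}\neq A_{22}$ for small $\epsilon$. ∎

**Remark.** When $u_0\notin\dot H^{-1}$, both terms of the expansion involve only the viscosity $\mu$. This extends the main observation of [1] to the nonlinear term.

For rapidly decaying flows, even the leading term can depend on $\chi$. Take (5.3) with $\Gamma>2$, $\gamma=0$ and $\epsilon$ small, so that $\Phi$ is the leading term of $u$. Solving the linear system with matrix (5.1) gives

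$$\int_0^\infty|\hat u_L|^2dt=\frac{\mu r^2+4\chi}{2\mu r^2\big((\mu+\chi)r^2+4\chi\big)}\,|\hat u_0|^2 .$$

The factor is strictly decreasing in $\chi$. By (5.4), two given values of $\chi$ produce different leading terms once $\epsilon$ is small.

## 6. Proof of Theorem D(b)

Fix $z_0=(u_0,h_0)$ with $u_0\in\dot H^{-1}$, and let $0<\delta\le1$. For an approximate system, we choose $g$ so that all slowly decaying modes vanish at a large time. We then pass to the limit.

**Step 1: a compact approximation.** Take $\phi\in C_c^\infty$ with $0\le\phi\le1$ and $\phi=1$ near $0$. Set

$$R_ju=\mathbb P\big(\phi(\cdot/j)P_ju\big),\qquad j\in\mathbb N .$$

On $L^2_\sigma$ the operators $R_j$ are compact, have norm at most $1$, and satisfy $R_j^*\to I$ strongly. They are bounded on each $H^s$ uniformly in $j$.

Let $L$ be the operator with symbol $B$, and let $\mathcal P$ be the orthogonal projection onto $\mathcal H$. Consider

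$$z'+Lz=N_j(z):=-P_j\mathcal P\,(R_ju\cdot\nabla P_jz),\qquad z(0)=(u_0,h_0+g).\tag{6.1}$$

The map $N_j$ is continuous and quadratic on $\mathcal H$, and

$$\langle N_j(z),z\rangle=0,\qquad|\widehat{N_j(z)}|\le r\|z\|^2 .$$

It is also compact. Indeed, if $z_l$ converges weakly, then $R_ju_l$ converges in $L^2$ and $\nabla P_jz_l$ converges pointwise and boundedly. So their product converges in $L^2$.

System (6.1) is an ordinary differential equation on $P_j\mathcal H$ and is linear on $Q_j\mathcal H$. It has a unique global solution, which depends continuously on $g$ and satisfies $E'=-2D$. Lemma 2 applies to it. Since $u_0\in\dot H^{-1}$, there is $M_*$, independent of $j$ and of $g$ with $\|g\|\le1$, such that

$$\int_0^\infty E\le M_*,\qquad E(t)\le M_*/t .\tag{6.2}$$

**Step 2: the fixed point problem.** The eigenvalues of (5.1) satisfy $\lambda_+\ge4\chi$ and $\lambda_-\ge d\min(r^2,1)$. For $0<\lambda<\min(d,4\chi)$, let

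$$\Omega=\{\xi\ne0:\lambda_-(r)\le\lambda\}\subset\{r^2\le\lambda/d\}.$$

On $\Omega$, an eigenvector for $\lambda_-$ is $(\sigma,1)$, where

$$0<\sigma=\frac{4\chi+\gamma r^2-\lambda_-}{2\chi r}\le\frac Cr .$$

Let $\Pi=1_{[0,\lambda]}(L)$ be the spectral projection, and put $\ell z=1_\Omega(\sigma\mathsf a+\mathsf b)$. Then $\Pi z=0$ if and only if $\ell z=0$. With constants independent of $\lambda$ and $j$,

$$|\ell N_j(z)|\le C\,1_\Omega\|z\|^2,\qquad\|\Pi N_j(z)\|\le C_1\lambda\|z\|^2.\tag{6.3}$$

Since $u_0\in\dot H^{-1}$, we have $\ell z_0\in L^2$, and $\|\ell z_0\|\to0$ as $\lambda\to0$.

Let $\mathcal X$ be the space of real $g\in L^2$ with $\hat g=0$ outside $\Omega$. Its elements are smooth. For $g\in\mathcal X$ with $\|g\|\le\delta$ and for $0\le T\le j$, define $\mathcal K(g,T)\in\mathcal X$ by

$$\widehat{\mathcal K(g,T)}=-\ell z_0-\int_0^Te^{\lambda_-s}\,\ell N_j(z(s))\,ds,$$

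where $z$ solves (6.1). By Duhamel's formula, $g=\mathcal K(g,T)$ if and only if $\Pi z(T)=0$. By (6.3),

$$\|\mathcal K(g,T)\|\le\|\ell z_0\|+C_2\lambda^{1/2}\int_0^Te^{\lambda s}E(s)\,ds .\tag{6.4}$$

The map $\ell N_j$ is continuous and compact on bounded sets. To see this, note that $\ell$ is bounded on frequencies $r\ge\epsilon$, while frequencies $r<\epsilon$ contribute $O(\epsilon)$ uniformly, by (6.3). Hence $\mathcal K$ is continuous and has relatively compact range.

Fix $\lambda$, independently of $j$, so small that

$$324\,C_1^2\lambda M_*\le1,\qquad\|\ell z_0\|+9C_2\lambda^{1/2}M_*<\delta .\tag{6.5}$$

**Step 3: an a priori bound.** We claim that every fixed point $g=\mathcal K(g,T)$ with $\|g\|\le\delta$ satisfies

$$\int_0^Te^{\lambda s}E(s)\,ds\le9M_* .\tag{6.6}$$

For $T\le1/\lambda$ this follows from (6.2). Let $T>1/\lambda$, and set $I(t)=\int_t^Te^{\lambda(s-t)}E(s)\,ds$. Solving backward from $\Pi z(T)=0$ and using (6.3) gives

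$$\|\Pi z(t)\|\le C_1\lambda I(t).$$

Since $L\ge\lambda$ on the kernel of $\Pi$, we also have

$$E'\le-2\lambda\big(E-\|\Pi z\|^2\big).$$

We prove by backward induction, in steps of length $1/\lambda$, that

$$\|\Pi z\|^2\le E/4\quad\text{and}\quad\lambda I\le2E\qquad\text{on }[1/\lambda,T].\tag{6.7}$$

Both inequalities hold at $T$. Suppose they hold on $[t_1,T]$, and let $t\in[t_1-1/\lambda,\,t_1]$ with $t\ge1/\lambda$. Since $E$ is nonincreasing,

$$\lambda I(t)\le eE(t)+e\lambda I(t_1)\le9E(t).$$

By (6.2), $E(t)\le\lambda M_*$. So (6.5) gives

$$\|\Pi z(t)\|^2\le81C_1^2E(t)^2\le E(t)/4$$

for all such $t$. Hence $E'\le-\frac32\lambda E$ on $[t,T]$, which gives $\lambda I(t)\le2E(t)$. This proves (6.7).

In particular $I(1/\lambda)\le2E(1/\lambda)/\lambda\le2M_*$. The integral in (6.6) is therefore at most $eM_*+eI(1/\lambda)\le9M_*$, as claimed.

By (6.4)–(6.6), $\mathcal K(\cdot,T)$ has no fixed point on the sphere $\|g\|=\delta$ for any $T\in[0,j]$. The map $\mathcal K(\cdot,0)$ is constant, with value in the open ball. By homotopy invariance of the Leray–Schauder degree, there is $g_j$ with $\|g_j\|<\delta$ and $g_j=\mathcal K(g_j,j)$. Let $z^j$ be the corresponding solution of (6.1).

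**Step 4: the limit.** The sequence $z^j$ is bounded in $L^\infty_t\mathcal H$. The sequences $\nabla u^j$ and $\sqrt\gamma\,\nabla h^j$ are bounded in $L^2_{t,x}$, and $\partial_tz^j$ is bounded in $L^\infty_tH^{-3}$. Along a subsequence, $g_j\rightharpoonup g\in\mathcal X$ with $\|g\|\le\delta$, and $z^j(t)\rightharpoonup z(t)$ for every $t$, with $z$ weakly continuous.

Then also $P_jz^j(t)\rightharpoonup z(t)$ and $R_ju^j(t)\rightharpoonup u(t)$. Locally in time, $R_ju^j$ is bounded in $L^2_tH^1$ and its time derivative is bounded in $L^\infty_tH^{-3}$. By the Aubin–Lions lemma, $R_ju^j\to u$ strongly in $L^2_{\rm loc}$.

Thus $R_ju^j\otimes P_jz^j$ converges to $u\otimes z$ in distributions, and it is bounded in $L^\infty_tL^1$. For each test function $\varphi$ with values in $\mathcal H$, we have $\nabla P_j\varphi\to\nabla\varphi$ uniformly. We may therefore pass to the limit in (6.1). So $z$ is a finite energy solution with datum $(u_0,h_0+g)$.

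By (6.6) and Fatou's lemma, $\int_0^\infty e^{\lambda s}E(s)\,ds\le9M_*$. The energy equality from [1] shows that $E$ is nonincreasing. Hence

$$E(t)\le9M_*\,e^{-\lambda(t-1)}\qquad\text{for }t\ge1. \qquad ∎$$
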